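# Homogeneous $k$-nondegenerate CR-manifolds of lowest dimension

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification: 32M17, 32M25, 32V40.*

## 1. Introduction

Levi degenerate CR-manifolds that are not locally products with $\mathbb C$ are ordered by the notion of $k$-nondegeneracy, see [1]. For each $k$ the basic classification problem is to find the locally homogeneous $k$-nondegenerate CR-manifolds of lowest dimension. Cartan [4] solved it for $k=1$, in dimension 3. For $k=2$ Fels and Kaup found the examples in dimension 5 in [6] and proved in [7] that there are no others. For $k=3$ Kruglikov and Santi [9] showed that dimension 7 contains exactly one example.

Fels and Kaup also constructed a 4-nondegenerate example of dimension 9 and raised the question of what happens for $k\ge5$, see [7, §5]. Homogeneous examples are now known for every $k$ [12]. In particular, Marini and Medori [11] gave one hypersurface of dimension $2k+3$ for each $k$, compare also Labovskii [10]. To our knowledge the literature contains neither the lowest dimension nor a classification for any $k\ge5$. We obtain both for all these $k$ (Theorem 6.7):

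*Let $k\ge5$. Every locally homogeneous $k$-nondegenerate real-analytic CR-manifold, of any CR-codimension, has dimension at least $2k+3$. Those of dimension $2k+3$ are, up to local CR-equivalence, exactly the hypersurfaces of $\mathbb C^{k+2}$ in Examples 6.1–6.6.*

We also determine all equivalences within the list. No assumption is made on the symmetry algebra beyond transitivity. The case $k=4$ is not treated here.

The list has a continuous and a combinatorial part. The first consists of hypersurfaces built from exponential polynomials and depends on $k$ complex parameters. The second is indexed by lattice paths. Its simplest members are the tubes
$$\sum_{j\in S}(\operatorname{Re}z)^j\operatorname{Re}w_j=0,$$
where $S$ is the set of ascents of a Dyck path of length $2k+2$ that touches the axis only at its ends. Their number is the $k$-th Catalan number. The list also contains, for every $k$, hypersurfaces without infinitesimal isotropy, as in dimension 5.

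For $k=1$ several of our equations specialize to Levi nondegenerate hypersurfaces from the classification [5]. The absence of examples in dimension $2k+1$ has an affine counterpart in Merker's theorem on hypersurfaces of Hessian rank one [13].

Section 2 introduces the leaf space of the Levi foliation, a point of view going back to Freeman [8] and used systematically by Sykes and Zelenko [16]. It also derives a lemma on integral curves from classical results of Lie, Engel and Cartan. In Section 3 three applications of this lemma show that a manifold as in the theorem parametrizes a family of curves in a threefold. In Section 4 we prove that this family is affine, with two exceptions. Section 5 reduces the homogeneity of affine families to two-point Birkhoff interpolation. Section 6 contains the list and completes the proof. It ends with the answer to a question in [6] on tubes over cones.

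## 2. Preliminaries

All manifolds and maps are real-analytic or holomorphic and are considered near base points. Let $M=\{a:\rho(a,\bar a)=0\}$ be a generic submanifold of $X=\mathbb C^{n+d}$, of CR-dimension $n$ and codimension $d$. Let $\mathfrak g=\mathfrak{hol}(M,a)$ be the Lie algebra of germs of infinitesimal CR-transformations at $a$. We call $M$ *locally homogeneous* if $\mathfrak g$ spans $T_aM$.

In this section $M$ is locally homogeneous, minimal and $k$-nondegenerate. Then $\dim\mathfrak g<\infty$, see [1, §12.5].

Let $Y$ be a second copy of $X$ and put $\mathcal M=\{(a,b)\in X\times Y:\rho(a,b)=0\}$. The complexification $\mathfrak l$ of $\mathfrak g$ acts on $X$ and on $Y$, and it acts transitively on $\mathcal M$. Hence all invariantly defined distributions below have constant rank. Denote by $\mathcal M_a$ the fibre of $\mathcal M$ over $a\in X$. The tangent spaces to the fibres over $X$ and over $Y$ span the distribution $\mathcal H=\ker(\rho_a\,da)$.

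Every $v\in T_aX$ gives a function $f_v=\rho_a(a,\cdot)\,v$ on $\mathcal M_a$. At $(a,b)\in\mathcal M$ put
$$E^j=\{v\in T_aX: f_v\text{ vanishes at }b\text{ to order at least }j\}.$$
Then $E^1$ is the holomorphic tangent space and $E^2$ is the Levi kernel. By definition, $k$-nondegeneracy means $E^k\ne0=E^{k+1}$.

Differentiating a section of $E^{j+1}$ with respect to $b$ gives a section of $E^j$. So $E^j=E^{j+1}$ forces $E^j$ to be independent of $b$, hence zero. With $r=\dim E^1/E^2$ we get
$$n\ge r+k-1. \tag{2.1}$$

The Levi kernel and its conjugate span the Cauchy characteristic of $\mathcal H$. Let $N$ be the local leaf space, $o$ its base point and $H$ the image of $\mathcal H$. Then $\dim N=2r+d$ and $H$ is bracket generating. For $d=1$ it is a contact distribution.

The image $\Sigma_a$ of $\mathcal M_a$ in $N$ is an $r$-dimensional integral manifold of $H$. It is an orbit of the isotropy algebra $\mathfrak l_a$ of $a\in X$. Its tangent space $\Lambda=T_o\Sigma_a$ is complementary in $H_o$ to the conjugate space $\bar\Lambda$, which is defined by the fibre over $b$.

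**2.2 Lemma.**

(i) *An element of $\mathfrak l$ is tangent to $\Sigma_a$ if and only if it lies in $\mathfrak l_a$. This subalgebra has codimension $n+d$ and dimension at least $n$. The actions of $\mathfrak l$ on $X$ and on $N$ are effective.*

(ii) *If $k\ge2$, then $\Lambda$ is not invariant under the isotropy algebra $\mathfrak l_o$.*

(iii) *If $d=1$, the $\mathfrak l_o$-orbit of $\Lambda$ has dimension $\dim E^2/E^3$.*

*Proof.* (i) Along $\Sigma_a$ the class of $\xi\in\mathfrak l$ modulo $H$ is $f_{\xi(a)}$. This vanishes identically only if $\xi(a)=0$. The dimension statements follow from transitivity on $\mathcal M$. An element that vanishes on $X$ is everywhere tangent to $\mathcal H$, so by the conjugate argument it vanishes on $Y$. An element that vanishes on $N$ is tangent to all $\Sigma_a$ and therefore vanishes on $X$.

(ii) Otherwise $\mathfrak l_a+\mathfrak l_o$ is a subalgebra with orbit $\Sigma_a$. Then $\mathfrak l_o\subset\mathfrak l_a$ by (i), whereas $\mathfrak l_o(a)=E^2\neq0$.

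(iii) Choose coordinates in which the contact form is $dt-\sum p_j\,dq_j$ and $\Sigma_a=\{t=p=0\}$. The normal component of a contact field $\xi$ along $\Sigma_a$ is the 1-jet of its generating function restricted to $\Sigma_a$. Up to a unit this function is $f_{\xi(a)}$. Thus $\xi\in\mathfrak l_o$ preserves $\Lambda$ exactly if $\xi(a)\in E^3$. ∎

We use three classical local results in the holomorphic category.

**(L)** (Lie, see the tables in [14].) A transitive Lie algebra of contact vector fields on a threefold, of finite dimension greater than 10, is prolonged from a plane with coordinates $s,t$. It preserves the foliation $ds=0$, and its elements of the form $f(s)\partial_t$ form an ideal of codimension at most 4.

**(E)** (Engel and von Weber, see [2, Ch. II].) Let a bracket generating distribution have derived flag of ranks $(2,3,4)$ or $(2,3,4,5)$. Near a generic point it is an iterated prolongation of a contact threefold, and its symmetries are the prolonged contact fields.

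**(C)** (Cartan [3].) A distribution with derived flag $(2,3,5)$ on a fivefold that has more than 7 independent symmetries is locally the standard one, with symmetry algebra $G_2$. The standard distribution lives on the quadric $Q\subset\mathbb P^6$ of null imaginary complex octonions. At $[\gamma]$ it is given by $A_\gamma=\{\eta:\gamma\eta=0\}$. This is a 3-dimensional null subspace on which the product is not identically zero.

**2.3 Lemma.** *Let $H$ be a bracket generating distribution of rank 2 on a complex manifold of dimension 3, 4 or 5. Let $\mathfrak l$ be a finite-dimensional transitive Lie algebra of symmetries of $H$. Let $\gamma$ be an integral curve whose tangent line at the base point is not invariant under the isotropy algebra. Then the subalgebra $\mathfrak q\subset\mathfrak l$ of fields tangent to $\gamma$ has dimension at most 4 or codimension at most 5.*

*Proof.* We may assume $\dim\mathfrak l>10$. If the derived flag is not $(2,3,5)$, then (E) and (L) apply. The line field $H\cap\ker ds$ is invariant, so $\gamma$ is not tangent to it and projects to a graph $t=t(s)$. No nonzero field $f(s)\partial_t$ is tangent to such a graph. Hence $\dim\mathfrak q\le4$.

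Otherwise, by (C), $\gamma$ lies in $Q$ and satisfies $\gamma\gamma'=0$. The integral lines form a 5-dimensional family, so we may assume that $\gamma$ is not a line.

Since $\gamma'$ is null, $\gamma\gamma''=-\gamma'\gamma'=0$. At a generic point $\gamma,\gamma',\gamma''$ therefore form a basis of $A_\gamma$, and $\gamma\gamma'''=-\gamma'\gamma''\ne0$. Differentiating the nullity of $A_\gamma$ shows $\gamma'''\perp A_\gamma$. As $\gamma'''\notin A_\gamma$, the vector $\gamma'''$ is not null.

Consequently $\langle\gamma^{(i)},\gamma^{(j)}\rangle$ is zero for $i+j<6$ and nonzero for $i+j=6$. So the curve spans $\mathbb P^6$. It follows that $\mathfrak q$ acts effectively on the curve, and $\dim\mathfrak q\le3$. ∎

## 3. Reduction to families of curves

Let $a=(z,w)$ be coordinates on $X=\mathbb C\times\mathbb C^n$. Let $\psi(a,\zeta)$ be holomorphic with nonzero Wronskian $\det(\partial_\zeta^{\,j-1}\partial_{w_l}\psi)_{1\le j,l\le n}$. Put
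$$M_\psi=\{(z,w):\operatorname{Im}\psi(z,w,\bar z)=0\}. \tag{3.1}$$

Let $T=\mathbb C\times\mathbb R$ have coordinates $(z,u)$. Its complexification has coordinates $(z,\zeta,u)$, with $\zeta=\bar z$ on $T$. Each $a\in X$ defines there the curve
$$\Gamma_a=\{z=z(a),\ u=\psi(a,\zeta)\},$$
and $M_\psi$ consists of those $a$ for which $\Gamma_a$ meets $T$.

**3.2 Proposition.** *Let $M$ be locally homogeneous and $k$-nondegenerate, with $k\ge5$ and $\dim M\le2k+3$. Then $M$ is locally equivalent to some $M_\psi$ with $n=k+1$. In particular $\dim M=2k+3$.*

*Proof.* The local CR-orbit of $M$ is locally homogeneous, minimal and $k$-nondegenerate. If the assertion holds for it, it is open in $M$. So we may assume that $M$ is minimal.

*Step 1. The Levi rank.* By (2.1) we have $n\ge5$ and $1\le d\le3$. If $r=1$, Lemma 2.3 applies to the curve $\Sigma_a\subset N$ and contradicts Lemma 2.2(i). So $r\ge2$, and (2.1) forces
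$$r=2,\qquad d=1,\qquad n=k+1\ge6,\qquad \dim E^2/E^3=1.$$
Now $N$ is a contact fivefold and $\Lambda$ is a Lagrangian plane.

*Step 2. A holomorphic fibration.* Let $\tilde N$ be the $\mathfrak l$-orbit of $(o,\Lambda)$ in the bundle of Lagrangian planes. By Lemma 2.2(iii) it has dimension 6. It carries the tautological distribution $\tilde H$ of rank 3, whose fibre at $(o,\Lambda)$ is the preimage of $\Lambda$. The surface $\Sigma_a$ lifts to an integral surface $\tilde\Sigma_a$ of $\tilde H$.

The tangent plane of $\tilde\Sigma_a$ is not invariant under the isotropy algebra of $(o,\Lambda)$. Otherwise, as in Lemma 2.2(ii), this algebra of codimension 6 would lie in $\mathfrak l_a$, which has codimension at least 7.

So the bracket tensor of $\tilde H$ vanishes on two distinct planes, and their intersection lies in its kernel. The tensor is nonzero, because $\Lambda$ varies along the fibres of $\tilde N\to N$. Hence the Cauchy characteristic of $\tilde H$ is a line field, and it is tangent to $\tilde\Sigma_a$.

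The quotient by this line field is a fivefold with a distribution of rank 2. The surface $\tilde\Sigma_a$ is the preimage of an integral curve whose tangent line is not isotropy invariant. By Lemma 2.2(i), $\mathfrak l$ acts effectively on the quotient and the stabilizer of the curve is $\mathfrak l_a$. Lemma 2.3 now shows that $\tilde H$ is not bracket generating.

Thus $\tilde H$ has a first integral $z$ with $dz\ne0$. It is constant on the fibres over $N$, so it is a function on $N$. Let $H'\subset H$ be the invariant distribution spanned by the planes in $\tilde N$. It has rank at least 3 and is annihilated by $dz$. Since $H$ is contact, $H'$ has rank exactly 3 and $H'+[H',H']=\ker dz$. In particular the foliation $dz=0$ is canonical.

Write $H'=\ell^\perp$ for a line field $\ell$, where orthogonality refers to the conformal symplectic form of $H$. As $\Lambda\subset H'$ is Lagrangian, $\ell\subset\Lambda$. The function $z$ is constant on every $\mathcal M_a$ and hence is a function on $X$. By conjugation we get a function $\zeta$ on $Y$ and a line field $\bar\ell\subset\bar\Lambda$. We normalize $z(o)=\zeta(o)=0$.

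*Step 3. The lines $\ell$ and $\bar\ell$ are orthogonal.* Suppose they are not. Then $N_0=\{z=\zeta=0\}$ is a contact threefold and $\gamma=\Sigma_a\cap N_0$ is an integral curve. The surface $\Sigma_a$ is the union of the leaves of $\ell$ through $\gamma$.

Let $\mathcal M_0$ be the preimage of $N_0$ in $\mathcal M$, and let $\mathfrak l'\subset\mathfrak l$ be the subalgebra tangent to $N_0$. It contains $\mathfrak l_o$ and is transitive on $\mathcal M_0$. By Lemma 2.2(i) the stabilizer of $\gamma$ in $\mathfrak l'$ is $\mathfrak l'\cap\mathfrak l_a$. This has codimension $n\ge6$ in $\mathfrak l'$ and is transitive on $\mathcal M_a\cap\mathcal M_0$, which has dimension $n-1\ge5$.

An element of $\mathfrak l'$ that vanishes on $N_0$ stabilizes all these curves and their conjugates, so it vanishes on $\mathcal M_0$. Both inequalities therefore hold for the algebra induced on $N_0$. Finally, $T_o\gamma$ is not isotropy invariant, because $\Lambda=\ell\oplus T_o\gamma$ is not. This contradicts Lemma 2.3.

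*Step 4. The threefold.* Now $\ell\oplus\bar\ell=H\cap\ker dz\cap\ker d\zeta$ is Lagrangian. Brackets of its sections lie in $H$ and are annihilated by $dz$ and $d\zeta$, so it is integrable. Complete $z,\zeta$ to independent first integrals $z,\zeta,u$, with $u$ real on $M$.

We have $d\zeta|_\Lambda\ne0$, since otherwise $\Lambda$ would contain $\bar\ell$. On $\Sigma_a$ both $\zeta$ and $u$ are constant along $\ell$, so $u$ is a function of $\zeta$ there. Hence on $\mathcal M$
$$u=\psi(a,\zeta(b))=\bar\psi(b,z(a))$$
for some holomorphic $\psi$.

Complete $z$ to coordinates $(z,w)$ on $X$. The independence of $z,\zeta,u$ gives $\partial_w\psi\neq0$. So $\rho=\psi(a,\zeta(b))-\bar\psi(b,z(a))$ is a defining function of $\mathcal M$. For $v\in\ker dz$ we get $f_v=\partial_v\psi(a,\zeta)$, and $E^n=0$ says that the Wronskian is nonzero. ∎

**3.3 Lemma.** *Let $n\ge6$. Every $M_\psi$ is $(n-1)$-nondegenerate. A local diffeomorphism $(z,u)\mapsto(h(z),U(z,\bar z,u))$ of $T$, with $h$ holomorphic, that carries the curves of $\psi$ to those of $\tilde\psi$ induces a CR-equivalence $M_\psi\to M_{\tilde\psi}$. For locally homogeneous $M_\psi$ every CR-equivalence arises from a unique such map. The same holds for infinitesimal automorphisms.*

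*Proof.* Use the defining function from Step 4. The functions $f_v$ on $\mathcal M_a$ are spanned by the $\partial_{w_l}\psi(a,\zeta)$ and by $\psi_z(a,\zeta)-\bar\psi_\zeta(b,z)$. By the Wronskian condition, $\zeta$ and $\bar\psi_\zeta(b,z)$ are independent on $\mathcal M_a$. Hence $E^2\subset\ker dz$ and $E^{n-1}\ne0=E^n$.

The second assertion follows from the description of $M_\psi$ by curves meeting $T$.

If $M_\psi$ is locally homogeneous, $z$ descends to $N$ and is constant on every $\Sigma_a$. So it defines the foliation of Step 2. Moreover $\rho_a\,da\equiv du$ modulo $dz,d\zeta$. Thus the complexification of $T$ is the leaf space of the canonical foliation of Step 4, and $\Gamma_a$ is the image of $\mathcal M_a$. ∎

## 4. The symmetry algebra

In this section $M=M_\psi$ is locally homogeneous and $n\ge6$. We regard $\mathfrak g$ as a transitive Lie algebra of vector fields on $T$. Each $\xi\in\mathfrak g$ projects to a field $\xi_B=\eta(z)\partial_z+\bar\eta(\zeta)\partial_\zeta$ on the $z$-plane $B$. Let $\mathfrak b$ be the image and $\mathfrak v$ the kernel of this projection. We write $z=x+iy$ and $\theta=x\partial_x+y\partial_y$.

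The fields $\eta\,\partial_z$ span a finite-dimensional complex Lie algebra in one variable. In a suitable coordinate it lies in $\mathfrak{sl}_2(\mathbb C)=\{\eta\,\partial_z:\deg\eta\le2\}$. The list of real subalgebras of $\mathfrak{sl}_2(\mathbb C)$ leaves the following possibilities for the transitive algebra $\mathfrak b$:

- the translations $\mathfrak t$;
- the algebra $\mathfrak{aff}(\mathbb R)=\langle\partial_y,\theta\rangle$ on $\{x>0\}$;
- $\mathfrak t+\mathbb R\,cz\partial_z$ with $c\ne0$, or $\mathfrak{aff}(\mathbb C)$, or $\mathfrak{sl}_2(\mathbb C)$;
- $\mathfrak{su}(2)$ or $\mathfrak{su}(1,1)$.

The Cartan subalgebra $\mathbb Cz\partial_z$ becomes $\mathfrak t$ in the coordinate $\log z$.

**4.1 Lemma.** *The coordinate $u$ can be chosen so that every $\xi\in\mathfrak g$ has the form*
$$\xi=\xi_B+(\lambda u+g)\,\partial_u$$
*with real functions $\lambda,g$ on $B$, and so that $V=\{g:g\,\partial_u\in\mathfrak g\}$ contains a nowhere vanishing function. The operators $D_\xi=\xi_B-\lambda$ preserve $V$. They form a Lie algebra $\mathfrak d\cong\mathfrak g/V$, and the kernel of $\mathfrak d\to\mathfrak b$ consists of constants. In such coordinates every CR-equivalence is affine in $u$.*

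*Proof.* We have $\dim\mathfrak v\ge2n+1-6>3$. If $\mathfrak v$ were semisimple, it would act effectively on a generic fibre of $T\to B$, which is impossible. So the last nonzero derived algebra $\mathfrak a$ of its radical is an abelian ideal of $\mathfrak g$.

By transitivity $\mathfrak a$ does not vanish at the base point. Choose $u$ with $\partial_u\in\mathfrak a$. Then the elements of $\mathfrak a$ do not depend on $u$, and $[\partial_u,\xi]\in\mathfrak a$ gives the asserted form.

We have $[\xi,g\,\partial_u]=(D_\xi g)\,\partial_u$. If $\xi_B=0$, multiplication by $\lambda$ preserves the finite-dimensional space $V$, so $\lambda$ is constant. Hence $V\partial_u$ is the nilradical of $\mathfrak v$, and equivalences preserve it. ∎

Subtracting constants, we make the operators $D_\xi$ traceless on $V$. This gives a Lie algebra $\mathfrak d_0\cong\mathfrak b$. Given a two-dimensional transitive subalgebra of $\mathfrak b$, we can multiply $u$ by a positive function so that the corresponding operators in $\mathfrak d_0$ are the vector fields themselves.

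Let $\mathcal O$ be the ring of germs of holomorphic functions of $z$. A *module of rank $m$* is a space $\mathcal F=\mathcal Of_1+\dots+\mathcal Of_m$ of functions of $(z,\zeta)$ such that the $f_j(z,\cdot)$ are linearly independent for each $z$. The basic example is
$$\mathcal E_m=\ker\partial_\zeta^m .$$
Power series expansion shows that a real function lies in $\operatorname{Re}\mathcal E_m$ exactly if $\partial_z^m\partial_\zeta^m$ annihilates it.

**4.2 Lemma.** *Let $\dim\mathfrak b\ge3$ and let $\mathcal F$ be a $\mathfrak d$-invariant module of rank $m$. After multiplying $u$ by a positive function we have $\mathcal F=\mathcal E_m$, and every $D\in\mathfrak d$ has the form*
$$D=\eta\,\partial_z+\bar\eta\,\partial_\zeta-\tfrac{m-1}2(\eta'+\bar\eta')-\beta,\qquad\beta\in\mathbb R. \tag{4.3}$$

*Proof.* Take $z=0$ as base point. The only $m$-dimensional space of functions of $\zeta$ that is invariant under $\partial_\zeta$ and $\zeta\partial_\zeta$ is the space of polynomials of degree less than $m$.

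If $\mathfrak t\subset\mathfrak b$, arrange $\partial_x,\partial_y\in\mathfrak d_0$. Then the fibres of $\mathcal F$ are independent of $z$ and invariant under $\partial_\zeta$. By the commutation relations, $\mathfrak d_0$ contains an operator $cz\partial_z+\bar c\zeta\partial_\zeta+\mathrm{const}$ with $c\ne0$. Hence $\mathcal F=\mathcal E_m$.

Now let $\mathfrak b$ be $\mathfrak{su}(2)$ or $\mathfrak{su}(1,1)$. The rotation about $0$, as an element of $\mathfrak d_0$, has imaginary eigenvalues on $V$. Evaluation at $0$ is an eigenfunctional for it with the real eigenvalue $-\lambda(0)$. So $\lambda(0)=0$, and we can rescale $u$ so that $\mathfrak d_0=\mathfrak b$.

The complexification of $\mathfrak b$ is spanned by $\partial_z\pm\zeta^2\partial_\zeta$, $\partial_\zeta\pm z^2\partial_z$ and $z\partial_z-\zeta\partial_\zeta$. The last two fields determine the fibre of $\mathcal F$ at $0$. The first then gives $\mathcal F=(1\pm z\zeta)^{1-m}\mathcal E_m$.

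The operators (4.3) preserve $\mathcal E_m$. A real function that preserves $\mathcal E_m$ by multiplication is holomorphic, hence constant. This proves (4.3). ∎

Note that $\beta=0$ on $[\mathfrak d,\mathfrak d]$. The operators (4.3) satisfy Bol's identity
$$\partial_\zeta^m D=(D+m\bar\eta')\,\partial_\zeta^m, \tag{4.4}$$
which follows from Leibniz' rule because $\bar\eta'''=0$.

We call the family of curves *affine* if, for every $z$, the functions $\psi(z,w,\cdot)$ form an open subset of an affine space of functions of $\zeta$. By Lemma 4.1 this property is a CR-invariant.

**4.5 Proposition.** *If the family is not affine, then $M$ is locally equivalent to one of the hypersurfaces*
$$\operatorname{Re}\Big(\sum_{j=0}^{n-2}w_j\bar z^j+\gamma\log(\bar z-s)\Big)=0,\qquad \operatorname{Re}\Big(\sum_{j=0}^{n-3}w_j\bar z^j+\frac t{\bar z-s}\Big)=0 .$$
*Here $\gamma\ne0$ is a constant, while $s\ne\bar z$ and $t\ne0$ are coordinates.*

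*Proof.* By transitivity $\mathcal OV$ is a module, say of rank $m$. The orbits of $V^{\mathbb C}$ in $X$ have dimension $m$. Since the family is not affine, $m<n$.

The hyperplane $\mathfrak l_a+\mathfrak l_b$ of $\mathfrak l$ does not contain $V^{\mathbb C}$. So $\mathfrak d^{\mathbb C}$ is the sum of the images of $\mathfrak l_a$ and $\mathfrak l_b$, each of which has codimension $n+1-m$. Therefore
$$4\le2(n+1-m)\le\dim\mathfrak d\le\dim\mathfrak b+1\le7. \tag{4.6}$$
In particular $m\ge4$. By Lemma 4.2 we may assume $\mathcal OV=\mathcal E_m$.

An element $\xi\in\mathfrak g$ moves a graph $u=\psi$ with velocity $g-D_\xi\psi$. By (4.4) it moves $\chi=\partial_\zeta^m\psi$ with velocity
$$\partial_\zeta^mg-(D_\xi+m\bar\eta')\chi .$$
This defines an action of $\mathfrak d$ on $B\times\mathbb C$ that is affine on the fibres.

*The isotropy algebra $\mathfrak i\subset\mathfrak d$ of $0\in B$ has a fixed point in the fibre.* If $1\in\mathfrak d$, this central element has a unique zero in the fibre, and $\mathfrak i$ fixes it. Otherwise $\mathfrak d\cong\mathfrak b$, and $\mathfrak b\supset\mathfrak{aff}(\mathbb C)$ by (4.6). The rotation in $\mathfrak i$ then acts on the fibre with a linear part whose imaginary part is $\pm m$. Its adjoint eigenvalues on $\mathfrak i$ lie in $\{0,\pm i\}$. So the image of $\mathfrak i$ contains no nonzero translation. It is therefore abelian and fixes the zero of the rotation.

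The orbit of this fixed point is an invariant section $\chi_0(z,\zeta)$. Choose $\psi_0$ with $\partial_\zeta^m\psi_0=\chi_0$. Then $g-D_\xi\psi_0\in\mathcal E_m$ for every $\xi$. Taking imaginary parts and using (4.4) in both variables, we get
$$\big(D_\xi+m(\eta'+\bar\eta')\big)\,\omega=0,\qquad \omega=\partial_z^m\partial_\zeta^m\operatorname{Im}\psi_0. \tag{4.7}$$

Let $\mathcal C$ be the set of functions $\partial_\zeta^m\psi(0,w,\cdot)-\chi_0(0,\cdot)$. It is a manifold of dimension $n-m\in\{1,2\}$ and is not open in an affine space. It is an orbit of the stabilizer of $z=0$ in $\mathfrak d^{\mathbb C}$, which acts linearly.

Suppose first that some element of this stabilizer acts as a nonzero scalar. Then $\mathcal C$ is a cone. It is not a line, so $n-m=2$, and $\mathfrak b=\mathfrak{sl}_2(\mathbb C)$ by (4.6). The operators $\bar\eta\,\partial_\zeta+\frac{m+1}2\bar\eta'$ move the line through an element of $\mathcal C$ in a one-dimensional orbit. This element is therefore an eigenfunction of a Borel subalgebra. For the Borel subalgebra fixing $\infty$ the eigenfunctions are the constants. Their Möbius transforms are the functions $c\,(\zeta-s)^{-m-1}$, and these make up $\mathcal C$ near a generic point.

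Now suppose that no element acts as a nonzero scalar. Then $1\notin\mathfrak d$, so $\mathfrak b\supset\mathfrak{aff}(\mathbb C)$. The algebra $\mathfrak d^{\mathbb C}$ contains an operator $z\partial_z-\mathrm{const}$, which acts at $z=0$ as a scalar. Its constant must be zero. For $\mathfrak b=\mathfrak{sl}_2(\mathbb C)$ it would be $(m-1)/2$. Hence $\mathfrak d=\mathfrak b=\mathfrak{aff}(\mathbb C)$ and $n-m=1$.

Each $\chi\in\mathcal C$ now defines a differential $\chi\,d\zeta^m$ that is invariant under a one-dimensional algebra of affine fields. Translation invariance would make $\mathcal C$ a line of constants. So $\mathcal C$ consists of the functions $c\,(\zeta-s)^{-m}$ with $c\ne0$ fixed.

In both cases $\partial_z\in\mathfrak d^{\mathbb C}$, so the same set $\mathcal C$ occurs over every $z$. By (4.7) the translations make $\omega$ constant, and then the dilations give $\omega=0$. Thus $\operatorname{Im}\psi_0\in\operatorname{Im}\mathcal E_m$. Integrate $m$ times in $\zeta$ and take the constants of integration as coordinates $w_j$. The term $\operatorname{Im}\psi_0$ is absorbed by a substitution $w_j\mapsto w_j+h_j(z)$, and we obtain the stated equations. ∎

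## 5. Affine families and lattice paths

For an affine family we can arrange $\psi=i(\sum w_jf_j-P)$ with $P$ real. The hypersurface is then
$$M(\mathcal E,P):\qquad\operatorname{Re}\sum_{j=1}^nw_jf_j(z,\bar z)=P(z,\bar z). \tag{5.1}$$
Here $\mathcal E=\sum\mathcal Of_j$ is a module of rank $n$. By the Wronskian condition it is the kernel of a unique monic differential operator of order $n$ in $\partial_\zeta$. Only the class of $P$ modulo $\operatorname{Re}\mathcal E$ matters.

A field as in Lemma 4.1 preserves the family exactly if $D_\xi\mathcal E\subset\mathcal E$ and $g+iD_\xi P\in\mathcal E$. Hence
$$V=\{g\in\mathcal E: g\text{ real}\},\qquad \mathfrak d=\{D: D\mathcal E\subset\mathcal E,\ DP\in\operatorname{Re}\mathcal E\}. \tag{5.2}$$
These formulas give symmetries whether or not (5.1) is homogeneous. In the homogeneous case they give all symmetries. Every equivalence then consists of a holomorphic change of $z$ and multiplication by a real function, which together match the modules and the classes of $P$.

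An element $\sum h_j(z)f_j$ of $V$ acts by the translation $w\mapsto w+ih(z)$. Let $\nu\ge1$ be the real codimension of the $V$-orbits in the fibre $\mathbb C^n$ over the base point. If $\mathfrak b$ is transitive and $\nu=1$, then (5.1) is locally homogeneous.

**5.3 Lemma.** *Let $p$ be a monic polynomial of degree $n$ and $\mathcal E=\ker\bar p(\partial_\zeta)$. Then $\nu=1$, and $\operatorname{Re}\mathcal E$ is the real kernel of $p(\partial_z)\bar p(\partial_\zeta)$.*

*Proof.* Let $\mathbf e=(e_1,\dots,e_n)$ be a basis of $\ker p(\partial_z)$ in $\mathcal O$, and take $f_j=\bar e_j$. Every Hermitian matrix $A$ gives an element of $V$, acting by $w\mapsto w+iA\mathbf e(z)$. These vectors fill the hyperplane $\operatorname{Re}\sum w_j\bar e_j=0$. The two operators act in separate variables, so the kernel of their product is the sum of their kernels. ∎

For modules invariant under $\mathfrak{aff}(\mathbb R)$ the number $\nu$ is harder to find. Let $S,S'\subset\mathbb Z$ be finite, write $x=(z+\zeta)/2$, and put
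$$W(S,S')=\Big(\bigoplus_{j\in S}\mathbb C[z]\,x^j\Big)\cap\Big(\bigoplus_{j\in S'}\mathbb C[\zeta]\,x^j\Big).$$
Evaluating the coefficients of both expansions at a base point with $x>0$ gives a map $W(S,S')\to\mathbb C^S\oplus\mathbb C^{S'}$. Let $\nu(S,S')$ be the codimension of its image.

Let $\epsilon_j\in\{0,1,2\}$ count how many of the two sets contain $j$. Define a lattice path by $h_j=0$ for $j\ll0$ and
$$h_j=\max(0,\ h_{j-1}+\epsilon_j-1).$$
A *run* is a maximal interval on which $h_j>0$.

The next lemma is a form of Pólya's theorem on two-point Birkhoff interpolation [15]. We include the short proof.

**5.4 Lemma.** *The part $W_j$ of $W(S,S')$ that is homogeneous of degree $j$ has dimension $h_j$.*

*Proof.* Write the elements of $W_j$ as $x^jG(z/2x)$ and identify them with the polynomials $G$. The two expansions become the Taylor expansions of $G$ at $0$ and at $1$. So $G\in W_j$ if and only if
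$$G'\in W_{j-1},\qquad G(0)=0\ \text{ if }j\notin S,\qquad G(1)=0\ \text{ if }j\notin S'.$$
By induction $\dim W_j\ge h_j$.

We claim that every real $G\ne0$ in $W_j$ has fewer than $h_j$ distinct zeros in $(0,1)$. If $G$ is constant, then $\epsilon_j=2$ and the claim is clear. Otherwise $G$ has at least $2-\epsilon_j$ further zeros at the endpoints. Rolle's theorem and the claim for $G'$ then give the claim for $G$.

Since $W_j$ is defined over $\mathbb R$, it follows that $\dim W_j\le h_j$. ∎

**5.5 Lemma.** *The number $\nu(S,S')$ equals the number of runs plus the number of elements of $S\sqcup S'$ that lie in no run.*

*Proof.* Let $\alpha\in\mathbb C^S$ act on $\bigoplus\mathbb C[z]x^j$ by multiplying the $j$-th summand by $\alpha_j$. Let $\alpha'\in\mathbb C^{S'}$ act likewise on the second sum. Then $\nu(S,S')$ is the dimension of the space $\mathcal A$ of pairs $(\alpha,\alpha')$ for which $\alpha F-\alpha'F$ vanishes at the base point for all $F\in W(S,S')$.

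The map $\alpha-\alpha'$ commutes with $\partial_y$ and $\theta$. Its image is thus invariant under a transitive Lie algebra. For $(\alpha,\alpha')\in\mathcal A$ it vanishes at a point, and so it is zero. Therefore $\alpha F=\alpha'F$, and this function again lies in $W(S,S')$.

It follows that $\mathcal A$ is a unital subalgebra of $\mathbb C^{S\sqcup S'}$. It is spanned by the characteristic functions of the parts of a partition. So $\dim\mathcal A$ is the largest number of parts in a partition of $S\sqcup S'$ into pairs $(S_i,S_i')$ with
$$W(S,S')=\bigoplus_iW(S_i,S_i').$$
By Lemma 5.4 this condition says that the paths add up: $h=\sum_ih^i$.

The partition into the runs and the remaining single elements has this property. It remains to show that no run can be split. Suppose $h=h^1+h^2$ for a partition into two parts. At the first point $j$ of a run we have $\epsilon_j=2$. One of the two paths rises there, say $h^1$, so both elements at $j$ belong to the first part.

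Assume inductively that $h^1_{j-1}=h_{j-1}>0$ and $h^2_{j-1}=0$. Additivity at $j$ then reads $\epsilon^2_j=\max(0,\epsilon^2_j-1)$. Hence $\epsilon^2_j=0$ and $h^2_j=0$. The whole run therefore belongs to the first part. ∎

**5.6 Definition.** A pair $(S,S')$ of finite sets of nonnegative integers, with $L=|S|+|S'|\ge2$, is *primitive* if
$$|S\cap[0,j]|+|S'\cap[0,j]|\ge j+2\qquad\text{for }0\le j\le L-2 .$$
We call $S$ a *Dyck set* if $(S,S)$ is primitive.

A pair is primitive exactly if its path has a single run, which starts at $0$ and contains $S\cup S'$. This run is $[0,L-2]$. A set $\{s_1<\dots<s_m\}$ is a Dyck set exactly if $s_1=0$ and $s_i\le2i-3$ for $i\ge2$.

**5.7 Proposition.** *Let $q$ be a monic polynomial of degree $n\ge2$. Let $\Phi$ be the kernel of $q(x\partial_x)$ on functions of $x>0$, and put $\mathcal E=\mathcal O\Phi$. Then $\nu\le2$ if and only if, after multiplication by a real power of $x$, the space $\Phi$ has one of the following bases.*

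(i) *The functions $x^j$ $(j\in S)$, where $S$ is a Dyck set.*

(ii) *The functions $x^j$ $(j\in S)$ and $\kappa x^j$ $(j\in S')$, where $S,S'$ are Dyck sets. Here either $\kappa=x^\sigma$ with $\sigma>0$ and $\sigma\notin\{1,\dots,2|S|-1\}$, or $\kappa=x^\sigma\log x$ with $\sigma+S'\subset S$.*

(iii) *The functions $x^{j+i\sigma}$ $(j\in S)$ and $x^{j-i\sigma}$ $(j\in S')$, where $(S,S')$ is primitive and $\sigma>0$.*

*In case* (i) *we have $\nu=1$, and otherwise $\nu=2$.*

*Proof.* The space $V^{\mathbb C}=\mathcal E\cap\bar{\mathcal E}$ is finite-dimensional, because its elements satisfy monic differential equations in both $z$ and $\zeta$. Since $[\partial_y,\theta]=\partial_y$, the operator $\partial_y$ is nilpotent on it. So its elements have polynomial coefficients in both expansions.

The functions $x^\sigma\log^lx$, with $l\ge0$ and $\sigma$ running over representatives of $\mathbb C/\mathbb Z$, are linearly independent over $\mathbb C[z,x^{\pm1}]$. Hence $V^{\mathbb C}$ is a direct sum of spaces $x^\sigma\log^l x\cdot W(S,S')$. Here $S$ is the set of $j$ for which $\sigma+j$ is a root of $q$ of multiplicity greater than $l$, and $S'$ is defined in the same way by $\bar q$. The number $\nu$ is the sum of the numbers $\nu(S,S')$, which Lemma 5.5 computes.

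Non-real classes occur in conjugate pairs with equal contributions. If one occurs and $\nu\le2$, then there is exactly one such pair and nothing else. Each of the two classes then contributes 1. As $n\geq 2$, this contribution comes from a single run. This is (iii).

For a real class $S=S'$, and all elements lie in runs. One run in total gives (i). Two runs give (ii). They may lie in different classes, or in one class with $l=0$, or in one class with $l=0$ and $l=1$. These possibilities correspond to non-integral $\sigma$, to integral $\sigma\ge2|S|$, and to the logarithmic case. ∎

**5.8 Lemma.** *In case* (i) *the functions of $x$ alone in $\operatorname{Re}\mathcal E$ are the real polynomials of degree less than $2n$.*

*Proof.* Let $F-F'$ depend only on $x$, where $F\in\mathcal E$ and $F'\in\bar{\mathcal E}$. Then $\partial_yF=\partial_yF'\in V^{\mathbb C}$, so $F$ and $F'$ are polynomials. It therefore suffices to decide which powers $x^j$ occur.

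Those with $j\in S$ do. For $j\notin S$ we need, in the notation of Lemma 5.4, a polynomial $G$ with $G'\in W_{j-1}$, $G(0)=0$ and $G(1)=1$. This exists exactly if $h_j<h_{j-1}$, that is, if $1\le j\le2n-1$. ∎

## 6. Homogeneous $k$-nondegenerate CR-manifolds in dimension $2k+3$

Fix $k\ge5$ and put $n=k+1$. All the following hypersurfaces lie in $\mathbb C^{k+2}$. In Examples 6.3–6.5 we assume $x=\operatorname{Re}z>0$ and write
$$U=\sum_{j\in S}w_jx^j,\qquad U'=\sum_{j\in S'}w_j'x^j .$$

**6.1 Example.** Let $p$ be a monic complex polynomial of degree $n$. Let $e_1,\dots,e_n$ be a basis of the holomorphic solutions of $p(\partial_z)e_j=0$, and let $e$ be a holomorphic solution of $p(\partial_z)e=1$. For $\varepsilon\in\{0,1\}$ take
$$\operatorname{Re}\sum_{j=1}^nw_j\,\overline{e_j(z)}=\varepsilon\,|e(z)|^2 .$$

**6.2 Example.**
$$\operatorname{Re}\sum_{j=0}^kw_j\bar z^j=(1+|z|^2)^k\log(1+|z|^2).$$

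**6.3 Example.** For a Dyck set $S$ with $n$ elements take
$$\operatorname{Re}U=0\qquad\text{or}\qquad\operatorname{Re}U=P_\alpha(x),\quad\alpha\in\mathbb R .$$
Here $P_\alpha=x^\alpha\log x$ for $\alpha\in\{0,1,\dots,2k+1\}$, and $P_\alpha=x^\alpha$ otherwise.

**6.4 Example.** For Dyck sets $S,S'$ with $|S|+|S'|=n$ take
$$\operatorname{Re}U+\kappa(x)\operatorname{Re}U'=0,\qquad\operatorname{Re}U'\ne0 .$$
Here either $\kappa=x^\sigma$ with $\sigma>0$ and $\sigma\notin\{1,\dots,2|S|-1\}$, or $\kappa=x^\sigma\log x$ with $\sigma+S'\subset S$.

**6.5 Example.** For a primitive pair $(S,S')$ with $|S|+|S'|=n$ and for $\sigma>0$ take
$$\operatorname{Re}\big(x^{i\sigma}(U+\overline{U'})\big)=0,\qquad U+\overline{U'}\ne0 .$$

**6.6 Example.** With further coordinates $s\ne\bar z$ and $t\ne0$, and a constant $0\le\varphi<\pi$, take
$$\operatorname{Re}\Big(\sum_{j=0}^{k-1}w_j\bar z^j+e^{i\varphi}\log(\bar z-s)\Big)=0\qquad\text{or}\qquad\operatorname{Re}\Big(\sum_{j=0}^{k-2}w_j\bar z^j+\frac t{\bar z-s}\Big)=0 .$$

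**6.7 Theorem.** *Let $k\ge5$.*

(i) *The hypersurfaces 6.1–6.6 are locally homogeneous and $k$-nondegenerate. The germs of any one of them at different points are CR-equivalent.*

(ii) *Every locally homogeneous $k$-nondegenerate real-analytic CR-manifold of dimension at most $2k+3$ is locally CR-equivalent to one of them.*

(iii) *The local CR-equivalences within the list are generated by the following ones.*

- *In 6.1 the roots of $p$ may be transformed by a complex affine automorphism of $\mathbb C$ if $\varepsilon=0$, and by a complex linear one if $\varepsilon=1$.*
- *In 6.1, for either value of $\varepsilon$, the roots $1,2,\dots,n$ may be replaced by $0,\dots,0$.*
- *Example 6.3 with $S=\{0,\dots,k\}$ and right-hand side $\varepsilon x^{2n}$ is equivalent to 6.1 with roots $0,\dots,0$ and the same $\varepsilon$.*

*Proof.* **ad (i).** All the equations have the form (3.1) with nonzero Wronskian, so Lemma 3.3 gives $k$-nondegeneracy.

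In 6.1–6.3 we have $\nu=1$ by Lemma 5.3 and Proposition 5.7. It suffices to see that $\mathfrak b$ is transitive, for which we use (5.2).

- In 6.1 we have $p(\partial_z)\bar p(\partial_\zeta)P=\varepsilon$, so $\mathfrak t\subset\mathfrak b$.
- In 6.2 the operators (4.3) for $\mathfrak{su}(2)$, with $m=n$ and $\beta=0$, annihilate $(1+|z|^2)^k$. They map $P$ to the product of this polynomial with a harmonic function, which lies in $\operatorname{Re}\mathcal E_n$.
- In 6.3, Lemma 5.8 gives $\mathfrak{aff}(\mathbb R)\subset\mathfrak b$.

In 6.4 and 6.5 we also have $\mathfrak{aff}(\mathbb R)\subset\mathfrak b$. The $V$-orbits in a fibre are the level sets of $(\operatorname{Re}U,\operatorname{Re}U')$ and of $U+\overline{U'}$, respectively. Multiplication of $(w,w')$ by nonzero real numbers permutes the orbits contained in the hypersurface transitively.

In 6.6 let $m$ be the number of variables $w_j$. By Lemma 5.3 the real elements of $\mathcal E_m$ act transitively on the real hyperplanes obtained by fixing all other variables.

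For the first equation, the maps $(z,s)\mapsto(cz+c',\bar cs+\bar c')$ lift to automorphisms and are transitive on $\{s\ne\bar z\}$.

For the second, the action (4.3) of $\mathfrak{sl}_2(\mathbb C)$ preserves the family, and it is transitive on the pairs $(z,s)$. At $(z,s)=(0,\infty)$ the polar term reads $t\bar z^m$. The rotations change the argument of $t$, and the real scalings change its modulus.

**ad (ii).** By Propositions 3.2 and 4.5 we may assume $M=M(\mathcal E,P)$.

Let $\mathfrak t\subset\mathfrak b$. We arrange $\partial_x,\partial_y\in\mathfrak d_0$. After a further multiplication of $u$ by a real exponential, $\partial_x,\partial_y\in\mathfrak d$. The monic operator with kernel $\mathcal E$ then has constant coefficients, say $\bar p(\partial_\zeta)$. By (5.2) and Lemma 5.3, $p(\partial_z)\bar p(\partial_\zeta)P$ is a real constant. Scaling it to $0$ or $1$ gives 6.1.

Let $\mathfrak b=\mathfrak{su}(2)$. By Lemma 4.2 we may assume $\mathcal E=\mathcal E_n$. The class of $P$ is determined by $\omega=\partial_z^n\partial_\zeta^nP$. This function satisfies (4.7) with $m=n$ and $\beta=0$, so it is unique up to a real factor. It is nonzero, since otherwise $\mathfrak b=\mathfrak{sl}_2(\mathbb C)$. The right-hand side of 6.2 also has $\omega\ne0$, because its Taylor coefficient of $|z|^{2n}$ is $1/n$. Hence we obtain 6.2.

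In the remaining cases $\mathfrak b$ is $\mathfrak{aff}(\mathbb R)$ or $\mathfrak{su}(1,1)$. In a half-plane coordinate we arrange $\partial_y,\theta\in\mathfrak d_0$. The monic operator with kernel $\mathcal E$, multiplied by $(2x)^n$, commutes with $\partial_y$ and $\theta$. It is therefore a polynomial $q(2x\partial_\zeta)$ with constant coefficients, and Proposition 5.7 applies.

If $\mathfrak b=\mathfrak{su}(1,1)$, then $\nu=1$ by Lemmas 4.2 and 5.3. If $\mathfrak b=\mathfrak{aff}(\mathbb R)$, then $\mathfrak v$ is transitive on the fibres of $M\to B$. Since $\dim\mathfrak v/V\le1$, either $\nu=1$, or $\nu=2$ and $1\in\mathfrak d$.

In the second case $P\in\operatorname{Re}\mathcal E$, so we may take $P=0$. Transitivity requires the base point to lie outside the $V$-orbit of the origin of the fibre. This gives 6.4 and 6.5.

Let $\nu=1$ and normalize $\mathcal E$ as in Proposition 5.7(i). Then $\partial_y\in[\mathfrak d,\mathfrak d]$, and $\theta-\alpha\in\mathfrak d$ for some real $\alpha$. As $\partial_y$ maps $\operatorname{Re}\mathcal E$ onto itself, we may assume $P=P(x)$. By Lemma 5.8, $xP'-\alpha P$ is a polynomial of degree less than $2n$. Modulo such polynomials $P$ is therefore a real multiple of $P_\alpha$. This gives 6.3.

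**ad (iii).** The families in 6.6 are not affine, which separates them from all the others. Let $g\in V$ for one of them. Then $\partial_\zeta^mg$ is tangent to $\mathcal C$ at every point and hence vanishes. So $\mathcal OV=\mathcal E_m$, and the invariant $m$ distinguishes the two equations.

For the first equation $\mathcal C$ is not a cone, so $\mathfrak b=\mathfrak{aff}(\mathbb C)$. An equivalence is therefore affine in $z$. Since it preserves $\mathcal E_m$, its linear part in $u$ is a real constant. Thus it multiplies $e^{i\varphi}$ by a real number, and $\varphi$ is an invariant.

Example 6.2 has $\mathfrak b=\mathfrak{su}(2)$, which contains no two-dimensional subalgebra. Each of the remaining examples comes with a marked subalgebra of $\mathfrak b$, namely $\mathfrak t$ or $\mathfrak{aff}(\mathbb R)$.

Consider first an equivalence that matches the marked subalgebras. Two real operators $\xi_B-\lambda$ that preserve $\mathcal E$ and have the same $\xi_B$ differ by a constant. So the real multiplier of the equivalence is an eigenfunction of the marked subalgebra.

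For $\mathfrak t$, the change of $z$ is affine and the multiplier is $c|e^{c'z}|^2$. The roots of $p$ then undergo an affine transformation. Comparing $p(\partial_z)\bar p(\partial_\zeta)P$ on both sides shows that $\varepsilon$ is preserved, and that $c'=0$ if $\varepsilon=1$.

For $\mathfrak{aff}(\mathbb R)$, the change of $z$ lies in the corresponding group and the multiplier is $cx^\sigma$. In 6.3–6.5 the least real part of an exponent in $\Phi$ is $0$, so $\sigma=0$. Hence $\Phi$ is preserved, and it determines $S$, $S'$, $\kappa$ and the parameter in 6.5. By Lemma 5.8 the right-hand side of 6.3 is determined as well.

If $\dim\mathfrak b=2$, every equivalence matches the marked subalgebras. If $\mathfrak b=\mathfrak{su}(1,1)$, we can achieve this by composing with an automorphism.

There remains the case $\mathfrak b\supsetneq\mathfrak t$. Here $\mathcal E=\mathcal E_n$ by Lemma 4.2, and $\omega$ is constant because $\mathfrak t\subset[\mathfrak b,\mathfrak b]$. So we may take $P=\varepsilon|z|^{2n}$. Then $\mathfrak b$ is $\mathfrak{sl}_2(\mathbb C)$ for $\varepsilon=0$ and $\mathfrak{aff}(\mathbb C)$ for $\varepsilon=1$.

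Either algebra has exactly three conjugacy classes of two-dimensional subalgebras transitive at the base point: the translations, the Cartan subalgebras and the copies of $\mathfrak{aff}(\mathbb R)$. The translations give 6.1 with roots $0,\dots,0$. A Cartan subalgebra gives 6.1 with roots $1,\dots,n$, after we substitute $z=e^{-Z}$ and divide by $|z|^{2n}$. The third class gives 6.3 with $S=\{0,\dots,k\}$ and right-hand side $\varepsilon x^{2n}$. These are the listed equivalences. ∎

**6.8 Corollary.** *For every $k\ge5$ the hypersurfaces*
$$\operatorname{Re}\Big(x^{i\sigma}\Big(\overline{w'}+\sum_{j=0}^{k-1}w_jx^j\Big)\Big)=0,\qquad\sigma>0,$$
*taken where $x>0$ and the inner bracket is nonzero, are $k$-nondegenerate and mutually locally inequivalent. For each of them $\mathfrak{hol}(M,a)$ is solvable of dimension $2k+3$ and has trivial isotropy.*

*Proof.* This is Example 6.5 with $S=\{0,\dots,k-1\}$ and $S'=\{0\}$. Lemma 5.4 gives $\dim V=2k$. For $\mathcal E_n$ this dimension would be $n^2$, so $\dim\mathfrak b=2$ by Lemma 4.2. Hence $\mathfrak d=\langle\partial_y,\theta,1\rangle$ and $\dim\mathfrak g=2k+3$. ∎

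For a tube over a cone with finite-dimensional $\mathfrak g=\mathfrak{hol}(M,a)$, Fels and Kaup established a grading $\mathfrak g=\bigoplus_{j\ge-1}\mathfrak g_j$, where $\mathfrak g_j$ consists of homogeneous polynomial fields of degree $j+1$. They left open in [6, §4] whether $\dim\mathfrak g_j>\dim\mathfrak g_{-j}$ can occur for some $j>0$. The cone over the simplest base in Example 6.3 shows that it can.

**6.9 Proposition.** *For $m\ge3$ let $M\subset\mathbb C^{m+3}$ be the tube over the cone*
$$\Big\{\sum_{j=0}^mu_j\,x_1^{m-j}x_2^j=0,\quad x_1>0\Big\},\qquad x_i=\operatorname{Re}z_i,\quad u_j=\operatorname{Re}w_j .$$
*At a generic point $a$ of the cone, $\mathfrak g$ is finite-dimensional and $\mathfrak g_{m-1}\ne0=\mathfrak g_{1-m}$.*

*Proof.* The defining polynomial is irreducible and has linearly independent partial derivatives. So the normals of the cone span $\mathbb R^{m+3}$, and $M$ is holomorphically nondegenerate. Hence $\dim\mathfrak g<\infty$ at a generic point. Consider the field
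$$\xi=i^{m+1}\sum_{j=0}^m\binom mj z_2^{m-j}(-z_1)^j\,\partial_{w_j}.$$
Its flow changes the defining function at the rate $\operatorname{Re}\big(i^{m+1}(x_1z_2-x_2z_1)^m\big)$. This is zero, because $x_1z_2-x_2z_1$ is purely imaginary. So $0\ne\xi\in\mathfrak g_{m-1}$. ∎
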